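# A short proof of the Harnack inequality for Kolmogorov equations with $A_2$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyström recently proved the Harnack inequality for $\operatorname{div}_x(A\nabla_xu)=(\partial_t+v\cdot\nabla_y)(wu)$, where $A$ is measurable and its ellipticity is governed by a weight $w(x)\in A_2$. We give a short, elementary and quantitative proof of the full theorem and of the weak Harnack inequality. The kinetic structure enters through one estimate, obtained from an explicit test function: a later average of a subsolution is at most an earlier average plus a multiple of $\|\nabla_xf\|_{L^2}$. The only results on weights that we quote are the classical weighted Poincaré inequality and the convergence of mollifiers.

## 1. The result

Let $m\ge1$, $k\ge0$ and $n=m+k$. Points are written $P=(x,y,t)$, with $x=(v,z)\in\mathbb R^m\times\mathbb R^k$, $y\in\mathbb R^m$ and $t\in\mathbb R$. Put
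$$Y=\partial_t+v\cdot\nabla_y,\qquad \nabla=\nabla_x,\qquad d\mu=w(x)\,dx\,dy\,dt .$$
The weight satisfies the $A_2$ condition
$$\int_Bw\,dx\int_Bw^{-1}dx\le M|B|^2\qquad\text{for all balls }B\subset\mathbb R^n .$$
The real measurable matrix $A=w\,\mathbf a(x,y,t)$ need not be symmetric, and
$$\mathbf a\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |\mathbf a\xi|\le\Lambda|\xi|,\qquad 0<\lambda\le\Lambda .$$

A function $u$ on an open set is a *subsolution* of $\operatorname{div}_x(A\nabla u)-Y(wu)=0$ if $u,\nabla u\in L^2_{\rm loc}(\mu)$ and
$$\int(\mathbf a\nabla u\cdot\nabla\varphi-u\,Y\varphi)\,d\mu\le0\qquad\text{for all }0\le\varphi\in C_c^\infty. \tag{1}$$
It is a *supersolution* if $-u$ is a subsolution, and a *solution* if it is both. Suprema and infima are always essential.

Define
$$T_{P_0,r}(x,y,t)=(x_0+rx,\ y_0+r^3y+r^2t\,v_0,\ t_0+r^2t)$$
and
$$\begin{aligned}
Q_R&=\{|x|<R,\ |y|<R^3,\ -R^2<t<0\},\\
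Q^-&=\{|v|<\tfrac14,\ |z|<\tfrac14,\ |y|<\tfrac1{64},\ -\tfrac34<t<-\tfrac12\},\\
Q^+&=\{|v|<\tfrac14,\ |z|<\tfrac14,\ |y|<\tfrac1{64},\ -\tfrac14<t<-\tfrac18\}.
\end{aligned}$$
Write $Q_{Rr}(P_0)=T_{P_0,r}Q_R$ and $Q_r^\pm(P_0)=T_{P_0,r}Q^\pm$. Finally, set
$$N=2n+3m+2,\qquad p=\frac1{4N+4}.$$

**Theorem.** *There is $C=C(m,k,M,\lambda,\Lambda)$ such that the following holds for all $P_0$ and $r>0$.*

*(a) If $u\ge0$ is a supersolution in $Q_{2r}(P_0)$, then*
$$\Big(\frac1{\mu(Q_r^-(P_0))}\int_{Q^-_r(P_0)}u^p\,d\mu\Big)^{1/p}\le C\inf_{Q_r^+(P_0)}u .$$

*(b) If $u\ge0$ is a solution in $Q_{2r}(P_0)$, then*
$$\sup_{Q_r^-(P_0)}u\le C\inf_{Q_r^+(P_0)}u .$$

Part (b) contains the main theorem of Nyström [Ny, Theorem 1.2]. That theorem has the same weights, coefficients and boxes, and assumes the equation near $\overline{Q_{R_*r}(P_0)}$ for a sufficiently large $R_*>2$. Part (a) is the weak Harnack inequality of [Ny, Theorem 8.1] for these boxes.

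### Previous work

For $w\equiv1$, local boundedness is due to Pascucci and Polidoro [PP] and Hölder continuity to Wang and Zhang [WZ]. The Harnack inequality is due to Golse, Imbert, Mouhot and Vasseur [GIMV]. Quantitative proofs and simplifications were given in [GI, GM, NZ, ADGLMR, DH, DMNZ, DN]. They rely on a smooth model operator, usually through its fundamental solution, or on trajectories along which $v$ changes. Neither tool carries over directly to a rough weight: the model operator is itself rough, and translations in $v$ need not be bounded on $L^2(\mu)$.

To my knowledge, [Ny] contains the only previous proof for $A_2$ weights. It has three parts.

1. Local boundedness comes from a Fourier transfer estimate, a kinetic Sobolev inequality, and comparison with an auxiliary problem solved by Galerkin approximation.
2. An intermediate-value principle is proved by contradiction. This uses reverse Hölder inequalities, the DiPerna–Lions–Meyer averaging theorem with measure data, compactness under varying weights, and a BV argument.
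3. Positivity is propagated along chains of boxes, and a weighted ink-spots covering lemma gives the weak Harnack inequality.

### What is new

The contribution is the proof, which uses none of the tools just listed.

- Lemma 2, proved with one explicit test function, replaces the hypoelliptic analysis in both parts 1 and 2.
- Lemma 6, a short induction on level sets, replaces part 3. Positivity is propagated only once, between two fixed boxes.

Even for $w\equiv1$, the argument dispenses with the main devices of the proofs cited above. It needs no fundamental solution, averaging lemma, curved trajectories, covering lemma or Bombieri–Giusti lemma. As by-products, the constant is effective, $R_*$ is replaced by $2$, and $p$ is explicit and depends only on the dimensions.

Several ideas are borrowed. Testing with velocity profiles that have prescribed moments is familiar from kinetic Poincaré inequalities [AAMN]. Nonnegative profiles and their weighted barycentres appear in [Ny, Section 6], where they are applied to a two-valued limit. Our averaging over segments resembles Bogovskii's formula [Bo]. Lemma 3 is a one-sided pseudo-Poincaré inequality in the sense of [SC]; compare the kinetic mollification of [DMNZ]. Lemma 5 is De Giorgi's iteration. Lemma 6 uses small powers of supersolutions as in Moser [Mo], and plays the role of the lemma of [BG]. Lemma 7 is Kruzhkov's logarithmic argument [Kr], used for kinetic equations in [WZ, GI].

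## 2. Preliminaries

Constants $C$ depend only on $m,k,M,\lambda,\Lambda$. We write $\|f\|_U$ for the norm of $L^2(U,\mu)$, $w(B)=\int_Bw\,dx$, and $Z=(y,t)$. The balls $B_r(x)$ and $B_r=B_r(0)$ lie in $\mathbb R^n$.

We use three classical facts about $w$.

**(W1)** If $B'\subset B$ are balls, then $w(B)\le M(|B|/|B'|)^2\,w(B')$. This follows from $|B'|^2\le w(B')\int_Bw^{-1}$.

**(W2)** If $f,\nabla f\in L^2(B_1,w\,dx)$ and $\bar f=w(B_1)^{-1}\int_{B_1}fw\,dx$, then
$$\int_{B_1}|f-\bar f|^2w\,dx\le C(n,M)\int_{B_1}|\nabla f|^2w\,dx .$$
This is the Poincaré inequality of Fabes, Kenig and Serapioni [FKS].

**(W3)** The mollifications of a compactly supported $g\in L^2(\mu)$ converge to $g$ in $L^2(\mu)$. Indeed, they are dominated by the maximal function of $g$, which lies in $L^2(\mu)$ by Muckenhoupt's theorem [Mu].

**Scaling.** For $T=T_{P_0,r}$ we have $Y(\varphi\circ T)=r^2(Y\varphi)\circ T$ and $\nabla(\varphi\circ T)=r(\nabla\varphi)\circ T$. So if $u$ is a subsolution, then $u\circ T$ is a subsolution for the matrix $\mathbf a\circ T$ and any positive multiple of the weight $w(x_0+r\,\cdot)$. The constants $M,\lambda,\Lambda$ do not change. It therefore suffices to prove the Theorem with
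$$P_0=0,\qquad r=1,\qquad w(B_1)=1 .$$
Except in Lemma 2, all sub- and supersolutions below are defined in $Q_2$.

**Geometry.** Let $U[d]$ be the open $d$-neighbourhood of a nonempty open set $U$ in the norm $\max(|x|,|y|,|t|)$. Put
$$\Omega=\{|x|<1,\ |y|<1,\ -\tfrac78<t<-\tfrac1{16}\},\qquad d_0=\tfrac1{100}.$$
Then $Q^\pm[3d_0]\subset\Omega$, $\Omega[d_0]\Subset Q_2$ and $\mu(Q_2)\le C$. Moreover,
$$|y_+-y_-|<0.092<\tfrac12(t_+-t_-)\qquad\text{for all }(x_\pm,y_\pm,t_\pm)\in Q^\pm[3d_0], \tag{2}$$
because $t_+-t_->0.19$.

The following chain rule is standard.

**Lemma 1.** *Let $u$ take values in a closed interval $I$, and let $\beta\in C^2(I)$ be convex with $\beta''$ bounded. Suppose that $u$ is a subsolution and $\beta'\ge0$, or that $u$ is a supersolution and $\beta'\le0$. Then, for $0\le\varphi\in C_c^\infty(Q_2)$,*
$$\int\big(\mathbf a\nabla\beta(u)\cdot\nabla\varphi-\beta(u)Y\varphi\big)\,d\mu\le-\lambda\int\beta''(u)|\nabla u|^2\varphi\,d\mu. \tag{3}$$

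*Proof.* The second case follows from the first, applied to $-u$ and $\beta(-\,\cdot)$.

Put $F=\mathbf a\nabla u$, and let the subscript $\varepsilon$ denote mollification in $Z$ only. This commutes with $Y$, with $\nabla$ and with multiplication by $w$, and $Yu_\varepsilon\in L^2_{\rm loc}(\mu)$. For small $\varepsilon$, (1) gives
$$\int(F_\varepsilon\cdot\nabla\zeta+\zeta\,Yu_\varepsilon)\,d\mu\le0$$
for smooth $\zeta\ge0$ supported near $\operatorname{supp}\varphi$. By (W3) we may take $\zeta=\beta'(u_\varepsilon)\varphi$, since this function and its $x$-gradient lie in $L^2(\mu)$. Integrating by parts in $Z$, we get
$$\int\big(\beta'(u_\varepsilon)F_\varepsilon\cdot\nabla\varphi+\beta''(u_\varepsilon)\,\varphi\,F_\varepsilon\cdot\nabla u_\varepsilon-\beta(u_\varepsilon)Y\varphi\big)\,d\mu\le0 .$$
As $\varepsilon\to0$, the functions $u_\varepsilon,\nabla u_\varepsilon,F_\varepsilon,\beta'(u_\varepsilon)$ converge in $L^2_{\rm loc}(\mu)$, and $\beta(u_\varepsilon)$ converges in $L^1_{\rm loc}(\mu)$. Along a subsequence, $\beta''(u_\varepsilon)$ converges boundedly almost everywhere. Passing to the limit and using ellipticity gives (3). ∎

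If $\beta'$ is bounded, (3) shows that $\beta(u)$ is a subsolution. Approximate $(s-\ell)_+$ by smooth convex functions that vanish for $s\le\ell$ and have slope $1$ for $s\ge\ell+\varepsilon$. This shows that $(u-\ell)_+$ is a subsolution whenever $u$ is. Hence $\min(u,\ell)=\ell-(\ell-u)_+$ is a supersolution whenever $u$ is.

Suppose in Lemma 1 that $\beta''>0$, and let $U[d]\Subset Q_2$ with $d\le1$. Take $\varphi=\eta^2$, where $\eta\in C_c^\infty(U[d])$, $0\le\eta\le1$, $\eta=1$ on $U$, and $|\nabla\eta|+|Y\eta|\le C/d$. Young's inequality gives the energy estimate
$$\int_U\beta''(u)|\nabla u|^2\,d\mu\le\frac C{d^2}\int_{U[d]}\Big(\frac{\beta'(u)^2}{\beta''(u)}+|\beta(u)|\Big)d\mu. \tag{4}$$

## 3. Comparison of averages

For a ball $B\subset\mathbb R^n$ and a probability density $\psi$ on $\mathbb R^{m+1}$, put
$$\langle f\rangle_{B,\psi}=\frac1{w(B)}\int\!\!\int_Bf(x,Z)\,w(x)\,\psi(Z)\,dx\,dZ .$$
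We write $\psi_-\prec\psi_+$ if $|y_+-y_-|<\frac12(t_+-t_-)$ for all $(y_\pm,t_\pm)\in\operatorname{supp}\psi_\pm$.

**Lemma 2.** *Let $w(B_1)=1$, and let $D\subset\{|y|<1,\ |t|<1\}$ be open and convex. Let $f$ be a subsolution in $B_1\times D$ with $f,\nabla f\in L^2(B_1\times D,\mu)$. Let $B_\pm\subset B_1$ be balls of radius at least $1/L$. Let $\psi_-\prec\psi_+$ be probability densities in $C_c^\infty(D)$ with $\|\psi_\pm\|_{C^1}\le L$. Then*
$$\langle f\rangle_{B_+,\psi_+}\le\langle f\rangle_{B_-,\psi_-}+C_L\|\nabla f\|_{B_1\times D},$$
*where $C_L$ depends only on $L,m,k,M,\Lambda$.*

*Proof.* Put $G=\|\nabla f\|_{B_1\times D}$ and $\rho(Z)=\int_{B_1}f(x,Z)\,w\,dx$. Applying (W2) for almost every $Z$ gives
$$\|f-\rho\|_{B_1\times D}\le CG. \tag{5}$$
By (W1), $w(B_\pm)\ge L^{-2n}/M$, so $|\langle f\rangle_{B_\pm,\psi_\pm}-\int\rho\psi_\pm\,dZ|\le C_LG$. It remains to prove
$$\int\rho\,\psi_+\,dZ-\int\rho\,\psi_-\,dZ\le C_LG. \tag{6}$$

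*Step 1: a profile with prescribed mean velocity.* We claim that for each $b\in\mathbb R^m$ with $|b|\le\frac12$ there is $0\le\theta\in C_c^\infty(B_1)$ with
$$\int\theta w\,dx=1,\qquad\int v\,\theta w\,dx=b,\qquad\|\theta\|_{C^1}\le C. \tag{7}$$
Fix $0\le\xi\in C_c^\infty(B_{1/8})$ with $\xi=1$ on $B_{1/16}$. For a unit vector $e\in\mathbb R^m$, let $\theta_e$ be the multiple of $\xi(v-\frac34e,z)$ with $\int\theta_ew\,dx=1$. By (W1), $\|\theta_e\|_{C^1}\le C$. The mean $b_e=\int v\,\theta_ew\,dx$ satisfies $e\cdot b_e\ge\frac58$.

The point $b$ lies in the convex hull of the $b_e$. Otherwise a separating hyperplane would give a unit vector $e$ with $e\cdot b_e\le e\cdot b\le\frac12$. The corresponding convex combination of the $\theta_e$ satisfies (7).

*Step 2: the test function.* Let $0\le\sigma\in C_c^\infty(D)$ and $\varphi=\theta(x)\sigma(Z)$. By (7), $\int_{B_1}Y\varphi\;w\,dx=(b,1)\cdot\nabla_Z\sigma$. Hence (1) and (5) give
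$$\begin{aligned}
-\int\rho\;(b,1)\cdot\nabla_Z\sigma\,dZ&=-\int f\,Y\varphi\,d\mu+\int(f-\rho)\,Y\varphi\,d\mu\\
&\le-\int\mathbf a\nabla f\cdot\nabla\varphi\,d\mu+\int(f-\rho)\,Y\varphi\,d\mu\ \le\ C\|\sigma\|_{C^1}G .
\end{aligned}\tag{8}$$

*Step 3: integration along segments.* Fix $h\in\operatorname{supp}\psi_+-\operatorname{supp}\psi_-$. Then $h=\tau(b,1)$ with $0<\tau<2$ and $|b|\le\frac12$. Put
$$\chi(Z)=\psi_-(Z)\,\psi_+(Z+h),\qquad\sigma(Z)=\int_0^1\chi(Z-sh)\,ds .$$
The support of $\sigma$ lies in the convex hull of $\operatorname{supp}\psi_-\cup\operatorname{supp}\psi_+$, hence in $D$. Also $\sigma\ge0$, $\|\sigma\|_{C^1}\le CL^2$, and $-h\cdot\nabla_Z\sigma=\chi(\cdot-h)-\chi$. Multiplying (8) by $\tau$ gives
$$\int\big(\rho(Z+h)-\rho(Z)\big)\,\psi_-(Z)\,\psi_+(Z+h)\,dZ\le CL^2G .$$
For all other $h$, and in particular for $|h|\ge4$, the left side vanishes. Integrating in $h$ gives (6). ∎

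We now apply Lemma 2 at all small scales. Fix a probability density
$$\psi\in C_c^\infty\big(\{|y|<\tfrac1{16},\ -1<t<-\tfrac12\}\big).$$
For $P=(x,y,t)$ define the past average
$$S_rf(P)=\langle f\rangle_{B_r(x),\,\psi_{P,r}},\qquad
\psi_{P,r}(y',t')=r^{-3m-2}\,\psi\Big(\frac{y'-y-(t'-t)v}{r^3},\frac{t'-t}{r^2}\Big).$$
The future average $\check S_r$ is defined in the same way from $\check\psi(Z)=\psi(-Z)$.

**Lemma 3.** *Let $U[d]\subset\Omega$ and $0<r\le d/2$. If $f$ is a subsolution, then*
$$\sup_U|S_rf|\le C_1r^{-N/2}\|f\|_{U[d]},\qquad\|(f-S_rf)_+\|_U\le Cr\,\|\nabla f\|_{U[d]}. \tag{9}$$
*If $f$ is a supersolution, the same holds with $\check S_r$ in place of $S_r$.*

*Proof.* Let $W=\{|x|<1,\ |y|<1,\ |t|<1\}$ and $W_r(P)=T_{P,r}W$. For $P\in U$ we have $|v|<1$ and $r<1$, so $W_r(P)\subset U[d]$. By (W1),
$$\mu(W_r(P))=c_mr^{3m+2}\,w(B_r(x))\ge r^N/C .$$
Put
$$\mathcal M_rg(P)=\mu(W_r(P))^{-1/2}\,\|g\|_{W_r(P)} .$$
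By Cauchy–Schwarz, $|S_rf|\le C\mathcal M_rf$. This proves the first bound in (9).

For fixed $P'$, the set $\{P:P'\in W_r(P)\}$ has measure $c_mr^{3m+2}w(B_r(x'))$, as one sees by integrating first in $y$. On this set, $w(B_r(x'))\le w(B_{2r}(x))\le Cw(B_r(x))$. Fubini's theorem therefore gives
$$\|\mathcal M_rg\|_U\le C\|g\|_{U[d]}. \tag{10}$$
In particular, the operators $S_r:L^2(U[d],\mu)\to L^2(U,\mu)$ are uniformly bounded. As $r\to0$ we have $S_rg\to g$ uniformly on $U$ for $g\in C_c$. By density, $S_rf\to f$ in $L^2(U,\mu)$.

The density $\psi_{0,1/2}$ is supported in $\{|y|<\frac1{128},\ -\frac14<t<-\frac18\}$, so $\psi\prec\psi_{0,1/2}$. Apply Lemma 2 to $f\circ T_{P,r}$ in $W$, with the rescaled and normalized weight, and with
$$(B_-,\psi_-)=(B_1,\psi),\qquad(B_+,\psi_+)=(B_{1/2},\psi_{0,1/2}).$$
The result is
$$S_{r/2}f(P)\le S_rf(P)+Cr\,\mathcal M_r(\nabla f)(P). \tag{11}$$
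Sum (11) over the scales $r,r/2,\dots,2^{1-j}r$ and use (10). This gives
$$\|(S_{2^{-j}r}f-S_rf)_+\|_U\le Cr\|\nabla f\|_{U[d]}.$$
Letting $j\to\infty$ proves the second bound in (9).

For the future averages the order is reversed: $\check\psi_{0,1/2}\prec\check\psi$. If $f$ is a supersolution, Lemma 2 applied to $-f\circ T_{P,r}$ therefore gives (11) for $\check S$. The rest of the proof is unchanged. ∎

## 4. Gain of integrability and two iterations

**Lemma 4.** *Let $f$ be a nonnegative subsolution, or let $f=u^{1/4}$ for a supersolution $u$ with $\inf u>0$. If $U[d]\subset\Omega$ and $\ell>0$, then*
$$\mu(\{f\ge\ell\}\cap U)\le\frac C{d^2}\Big(\frac{\|f\|_{U[d]}^2}{\ell^2}\Big)^{1+2/N}.$$

*Proof.* In the second case $f$ is a supersolution, by Lemma 1 with $\beta(s)=-s^{1/4}$. So Lemma 3 applies in both cases, and we write $S_r$ for the appropriate average. In both cases
$$\|\nabla f\|_{U[d/2]}\le Cd^{-1}\|f\|_{U[d]} .$$
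This is (4), applied to $f$ with $\beta(s)=s^2$ in the first case and to $u$ with $\beta(s)=-s^{1/2}$ in the second.

By homogeneity we may assume $\ell=1$, and we may assume $E:=\|f\|^2_{U[d]}>0$. Put $r=(4C_1^2E)^{1/N}$. If $r\le d/4$, then (9), with $d/2$ in place of $d$, gives $S_rf\le\frac12$ on $U$ and
$$\mu(\{f\ge1\}\cap U)\le4\|(f-S_rf)_+\|_U^2\le Cr^2d^{-2}E .$$
If $r>d/4$, Chebyshev's inequality gives $\mu(\{f\ge1\}\cap U)\le E\le16r^2d^{-2}E$. Since $r^2=CE^{2/N}$, the lemma follows. ∎

The first case of Lemma 4 gives local boundedness.

**Lemma 5.** *If $f\ge0$ is a subsolution and $U[d]\subset\Omega$, then $\sup_Uf\le Cd^{-N/2}\|f\|_{U[d]}$.*

*Proof.* For $j\ge0$ put
$$U_j=U[2^{-j}d],\qquad f_j=(f-1+2^{-j})_+,\qquad a_j=d^{-N}\|f_j\|^2_{U_j}.$$
We have $f_{j+1}=(f_j-2^{-j-1})_+$ and $U_{j+1}[2^{-j-1}d]\subset U_j$. By Lemma 4 and $N>4$,
$$\begin{aligned}
a_{j+1}&\le d^{-N}\int_{2^{-j-1}}^\infty2\ell\,\mu(\{f_j\ge\ell\}\cap U_{j+1})\,d\ell\\
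&\le C4^ja_j^{1+2/N}\int_{2^{-j-1}}^\infty\ell^{-1-4/N}d\ell\ \le\ C_2\,8^ja_j^{1+2/N}.
\end{aligned}$$
If $C_2a_0^{2/N}\le8^{-N/2}$, induction gives $a_j\le8^{-jN/2}a_0\to0$, so $f\le1$ on $U$. The lemma follows by homogeneity. ∎

The second case of Lemma 4 shows that, for a supersolution, one small level set forces power decay of all higher level sets.

**Lemma 6.** *There is $\delta=\delta(m,k,M,\lambda,\Lambda)\in(0,1)$ with the following property. If $u$ is a supersolution with $\inf u>0$ and $\mu(\{u\ge1\}\cap Q^-[2d_0])\le\delta$, then*
$$\int_{Q^-[d_0]}u^p\,d\mu\le C .$$

*Proof.* Put
$$\delta_0=\delta,\qquad\delta_{j+1}=\delta_j^{1+1/N},\qquad s_j=(\delta/\delta_j)^{2N},\qquad U_j=Q^-[(1+2^{-j})d_0].$$
Then $s_0=1$ and $s_j/s_{j+1}=\delta_j^2$. By Bernoulli's inequality, $\delta_j\le\delta^{1+j/N}$. We claim that
$$\mu(\{u\ge s_j\}\cap U_j)\le\delta_j\qquad\text{for all }j\ge0. \tag{12}$$

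For $j=0$ this is the hypothesis. Assume (12) for some $j$, and let $f=\min(u/s_{j+1},1)^{1/4}$. Then $f\le1$ everywhere, and $f^2\le\delta_j$ on $\{u<s_j\}$. Hence $\|f\|^2_{U_j}\le C\delta_j$. Lemma 4 with $\ell=1$ and $d=2^{-j-1}d_0$ gives
$$\mu(\{u\ge s_{j+1}\}\cap U_{j+1})\le C_3\,4^j\delta_j^{1+2/N}\le C_3\,\delta^{1/N}\big(4\delta^{1/N^2}\big)^j\,\delta_{j+1}.$$
Here $C_3$ does not depend on $\delta$. Choose $\delta$ so that $C_3\delta^{1/N}\le1$ and $4\delta^{1/N^2}\le1$. This proves (12).

Finally, $s_j\uparrow\infty$ and $s_{j+1}^p\le\delta_j^{-2(N+1)p}=\delta_j^{-1/2}$. Therefore
$$\int_{Q^-[d_0]}u^p\,d\mu\le\mu(\Omega)+\sum_{j\ge0}s_{j+1}^p\delta_j\le\mu(\Omega)+\sum_{j\ge0}\delta_j^{1/2}\le C. \qquad∎$$

## 5. Propagation of positivity

**Lemma 7.** *For every $\delta>0$ there is $c_\delta=c(\delta,m,k,M,\lambda,\Lambda)>0$ with the following property. If $u\ge0$ is a supersolution and $\mu(\{u\ge1\}\cap Q^-[2d_0])\ge\delta$, then $\inf_{Q^+}u\ge c_\delta$.*

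*Proof.* For $H\ge1$ put
$$u_H=\min(u+e^{-H},1),\qquad g=-H^{-1}\log u_H .$$
Then $0\le g\le1$, and $g=0$ on $\{u\ge1\}$. Apply Lemma 1 and (4) to the supersolution $u_H$, with $\beta(s)=-\log s$ on $[e^{-H},1]$. Since $\beta''=(\beta')^2$, we find that $g$ is a subsolution and
$$\|\nabla g\|_\Omega^2\le CH^{-2}(1+H)\le C/H. \tag{13}$$

Fix a smooth probability density $\psi_-$, compactly supported in the $Z$-projection of $Q^-[3d_0]$, such that $\psi_-\ge c_0=c_0(m)>0$ on the $Z$-projection of $Q^-[2d_0]$. By the hypothesis,
$$\langle g\rangle_{B_1,\psi_-}=1-\int_\Omega(1-g)\,\psi_-\,d\mu\le1-c_0\delta .$$

Let $P\in Q^+[d_0]$. Then $W_{d_0}(P)\subset Q^+[3d_0]$, so $\psi_-\prec\psi_{P,d_0}$ by (2). We apply Lemma 2 in $\Omega$, with $L$ depending only on $m$, and use (13). This gives
$$S_{d_0}g(P)\le1-c_0\delta+CH^{-1/2}.$$
By Lemma 3 and (13), $\|(g-S_{d_0}g)_+\|_{Q^+[d_0]}\le CH^{-1/2}$. Hence the subsolution $f=(g-1+c_0\delta)_+$ satisfies $\|f\|_{Q^+[d_0]}\le CH^{-1/2}$. Lemma 5 now gives
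$$\sup_{Q^+}g\le1-c_0\delta+CH^{-1/2}.$$
Choose $H$ so that $CH^{-1/2}\le c_0\delta/2$. Then, almost everywhere in $Q^+$,
$$u\ge e^{-Hg}-e^{-H}\ge e^{-H}\big(e^{c_0\delta H/2}-1\big)=:c_\delta. \qquad∎$$

## 6. Proof of the Theorem

Take $\delta$ from Lemma 6 and the corresponding $c_\delta$ from Lemma 7. Let $u\ge0$ be a supersolution in $Q_2$. For $\varepsilon>0$ put
$$\tilde u=\frac{c_\delta\,(u+\varepsilon)}{\inf_{Q^+}u+2\varepsilon}.$$
This is a supersolution with $\inf\tilde u>0$ and $\inf_{Q^+}\tilde u<c_\delta$. By Lemma 7, $\mu(\{\tilde u\ge1\}\cap Q^-[2d_0])<\delta$. Lemma 6 then gives
$$\int_{Q^-[d_0]}\tilde u^p\,d\mu\le C. \tag{14}$$
By (W1), $\mu(Q^-)\ge1/C$. Letting $\varepsilon\to0$ proves (a).

Now let $u$ be a solution, so that $\tilde u$ is also a solution. For $j\ge1$ put
$$V_j=Q^-[(1-2^{-j})d_0],\qquad K_j=\sup_{V_j}\tilde u,\qquad q=1-\frac p2 .$$
Lemma 5 with $U=Q^-[d_0]$ and $d=d_0$ shows that the sequence $(K_j)$ is bounded. Lemma 5 with $U=V_j$ and $d=2^{-j-1}d_0$, together with (14), gives
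$$K_j\le C2^{jN/2}\Big(K_{j+1}^{2-p}\int_{V_{j+1}}\tilde u^p\,d\mu\Big)^{1/2}\le C2^{jN/2}K_{j+1}^{\,q}.$$
Iterating,
$$K_1\le K_{J+1}^{\,q^J}\prod_{j=1}^J\big(C2^{jN/2}\big)^{q^{j-1}}.$$
As $J\to\infty$, the first factor tends to $1$, and the product converges because $\sum_jjq^{j-1}<\infty$. Hence $\sup_{Q^-}\tilde u\le K_1\le C$. Letting $\varepsilon\to0$ proves (b). ∎
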